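\documentclass[12pt]{amsart}

\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\scl}{\mathscr{L}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Bp}{\mathcal{D}'_{\geq 0}(\Omega)}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Lie}{Lie}

\title[A short proof of the Herzog--Totz theorem]{A short proof of the Herzog--Totz extension of H\"ormander's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

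\begin{document}

\begin{abstract}
A short, self-contained proof is given of the Herzog--Totz regularity theorem for non-negative solutions of degenerate second-order equations whose coefficients have finitely many derivatives. The tools are Plancherel's theorem, Taylor's formula and integration by parts. The extra smoothness and the weighted bounds previously assumed when the drift enters the bracket condition are not needed. An example shows that the gain of regularity must be allowed to depend on the length of the brackets.
\end{abstract}

\maketitle

\section{Introduction}

Consider the operator
\[
\scl=f+X_0+\sum_{j=1}^r Y_j^*Y_j ,
\]
built from a real function $f$ and real vector fields $X_0,Y_1,\dots,Y_r$ on $\R^d$, with adjoints taken in $L^2(\R^d)$. For smooth coefficients, H\"ormander \cite{Hor67} proved that $\scl$ is hypoelliptic wherever the brackets of these fields span $\R^d$. Herzog and Totz \cite{HT} found a counterpart for coefficients of limited smoothness, in which the brackets are formed from smooth fields controlled by $\scl$. They showed that a non-negative distribution $v$ satisfies
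\[
v,\ \scl v\in H^s_{\loc}\implies v\in H^{s+\delta}_{\loc}
\]
for all $s$ below a threshold $\bS$ set by the coefficients. The purpose of this paper is to give a much simpler proof of their theorem.

We begin with the earlier arguments. The usual proof of H\"ormander's theorem is the pseudo-differential one of Kohn \cite{Kohn} and Ole\u{\i}nik--Radkevi\v{c} \cite{OR}; see \cite[\S 22.2]{Hor85} and the survey \cite{Bra}. It first establishes a subelliptic estimate for test functions, and then localizes, regularizes and shifts that estimate along the Sobolev scale. At both stages $\scl$ is commuted with pseudo-differential operators. Krylov \cite{Kry} adapted this scheme to coefficients that are measurable in time and smooth in space. For non-smooth fields that can still be bracketed with each other, see \cite{BBMP}. The only proof of the Herzog--Totz theorem known to us is the original one. It also follows the two-stage scheme, and it controls the rough commutators through Bessel kernel asymptotics, the Stein--Weiss inequality, mollification of the coefficients and fifteen separate operator bounds.

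We work instead with the Littlewood--Paley pieces of the solution itself, for all kernels and cutoffs at once. The resulting class of functions is preserved by smooth vector fields, suitably scaled. This has two consequences:
\begin{itemize}
\item The operator $\scl$ is commuted only with a convolution and a cutoff, and only once. The induction on brackets never differentiates a rough coefficient, and it treats the drift like any other field.
\item The gain is obtained directly at the level $s$. No a priori subelliptic estimate, pseudo-differential calculus or limiting argument is required.
\end{itemize}

Several ingredients are borrowed. The integration by parts which estimates a bracket is Kohn's \cite{Kohn}. Commutators with convolutions go back to Friedrichs \cite{Fri}, and were used for degenerate diffusions by Le Bris and Lions \cite{LL}. It is classical that commutators with $\scl$ can be expressed through the $Y_j$; see \cite{Kohn,Kry}. The idea of expanding the coefficients by Taylor's formula and bounding the remainder by positivity is from \cite[\S 6]{HT}. Our contribution is the arrangement described above. No result of these papers is assumed.

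One point in the statement needs care. The theorem in \cite{HT} is worded with a single $\delta$ for the whole domain, while its proof produces a $\delta$ for each compact subset \cite[Theorem 5.3]{HT}. We obtain a single $\delta$ whenever brackets of bounded length suffice, which is automatic on relatively compact subsets. We also show that without this proviso the literal wording is false, even for smooth coefficients.

Section~\ref{sec:main} contains the notation, the results and an example, and Section~\ref{sec:outline} describes the method. The proof occupies Sections~\ref{sec:conv}--\ref{sec:key}. The counterexample, which the proof does not use, is in Section~\ref{sec:counter}.

\section{The main result and an example}\label{sec:main}

Throughout, $\Omega\subset\R^d$ is open, and functions and vector fields are real unless we say otherwise. We use the following conventions.

\smallskip
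\noindent $-$ $C_0^t$, $t\ge0$, consists of the compactly supported $C^{\lfloor t\rfloor}$ functions on $\R^d$ whose derivatives of order $\lfloor t\rfloor$ are H\"older continuous with exponent $t-\lfloor t\rfloor$. A vector field $Y=Y^l\partial_l$ lies in $TC_0^t$ if each $Y^l\in C_0^t$.

\noindent $-$ The coordinate indices $k,l,p$ are summed when repeated.

\noindent $-$ $\|\cdot\|$ and $(\cdot,\cdot)$ are the norm and inner product of $L^2(\R^d)$. The norm of $H^s$ is $\|u\|_{(s)}=\|\langle\xi\rangle^s\hat u\|$, where $\langle\xi\rangle=(1+4\pi^2|\xi|^2)^{1/2}$ and $\hat u(\xi)=\int e^{-2\pi i x\cdot\xi}u(x)\,dx$.

\noindent $-$ $\Bp$ is the set of non-negative distributions, that is, of non-negative Radon measures, on $\Omega$.

\noindent $-$ The parameter $h$ ranges over $(0,1]$, and constants $C$ never depend on it. For a function $g$ depending on $h$, we write $g=O(h^t)$ if $\|g\|\le Ch^t$. For numbers, $O(h^t)$ has its usual meaning.
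\smallskip

Our only regularity assumption is that, for some $\bS\ge0$,

\smallskip
\textbf{(A)}\quad $f\in C_0^{\bS}$, \ $X_0\in TC_0^{\bS+1}$ \ and \ $Y_1,\dots,Y_r\in TC_0^{\bS+2}$.
\smallskip

\noindent The operator then acts on measures through the formula
\begin{equation}\label{eq:FP}
\scl v=-\partial_k\partial_l(a^{kl}v)+\partial_k(b^kv)+cv,
\end{equation}
where
\[
a^{kl}=\sum_jY_j^kY_j^l\in C_0^{\bS+2},\quad b^k=X_0^k+\partial_la^{kl}\in C_0^{\bS+1},\quad c=f-\dv X_0\in C_0^{\bS}.
\]

Call a vector field $Z$ \emph{dominated} if there is a constant $C$ such that
\[
\|Zu\|^2\le C\sum_j\|Y_ju\|^2\qquad\text{for all }u\in C_0^\infty(\R^d).
\]
Let $\cF$ be the set of $W\in TC_0^\infty$ such that $W$ or $X_0-W$ is dominated. A \emph{bracket of length $n$} is a field $[W_1,[W_2,\dots[W_{n-1},W_n]\dots]]$ with all $W_i\in\cF$; the brackets of length one are the elements of $\cF$. By the Jacobi identity, the values at $x$ of all these brackets span $\Lie_x(\cF)$, the value at $x$ of the Lie algebra generated by $\cF$.

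\begin{theorem}\label{thm:main}
Assume \textbf{\emph{(A)}}, and suppose that the brackets of length at most $n$ span $\R^d$ at every point of $\Omega$. Put $\delta=4^{-n}$. Then for all $v\in\Bp$ and all $s\le\bS$,
\[
v,\ \scl v\in H^s_{\loc}(\Omega)\implies v\in H^{s+\delta}_{\loc}(\Omega).
\]
\end{theorem}

Brackets that span at a point also span nearby. By compactness, Theorem~\ref{thm:main} therefore gives:

\begin{corollary}\label{cor:HT}
Assume \textbf{\emph{(A)}} and that $\Lie_x(\cF)=\R^d$ for all $x\in\Omega$. For every open $\Omega'\Subset\Omega$ there is $\delta>0$ such that, for all $v\in\Bp$ and $s\le\bS$,
\[
v,\ \scl v\in H^s_{\loc}(\Omega)\implies v\in H^{s+\delta}_{\loc}(\Omega').
\]
If $\Omega$ is bounded and $\Lie_x(\cF)=\R^d$ on $\overline\Omega$, one may take $\Omega'=\Omega$.
\end{corollary}

\begin{remark}
Theorem 2.1 of \cite{HT} assumes \textbf{(A)} and one of two bracket conditions. The first uses the set $\cF_0$ of smooth dominated fields. The second uses $\{X\}\cup\cF_0$, where $X$ is smooth and $X_0-X$ is dominated. Both sets lie in $\cF$, so both cases are covered. In the second case \cite{HT} also requires $X_0\in TC_0^{3/2}$, $Y_j\in TC_0^{5/2}$, and weighted bounds on derivatives up to order three and four respectively. We do not use these conditions.
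\end{remark}

The next result shows that the bound on the length in Theorem~\ref{thm:main} cannot be dropped.

\begin{proposition}\label{prop:counter}
On $\Omega=(-1,1)^2$ there is an operator $\scl=Y_1^*Y_1+Y_2^*Y_2$, with $Y_1,Y_2\in TC_0^\infty$ and $\Lie_x(\{Y_1,Y_2\})=\R^2$ for all $x\in\Omega$, which has the following property. For each $\delta>0$, some $v\in\Bp$ satisfies $v,\scl v\in H^2_{\loc}(\Omega)$ and $v\notin H^{2+\delta}_{\loc}(\Omega)$.
\end{proposition}

\begin{remark}
In Theorem~\ref{thm:main} the hypothesis $v\in H^s_{\loc}(\Omega)$ is redundant. Every measure lies in $H^{-d}_{\loc}$, and finitely many applications of the theorem raise the exponent to $s$.
\end{remark}

\begin{example}
The following operator is treated in \cite{HT} for $\gamma>1/4$; here any $\gamma>0$ is allowed. On the unit disc $\Omega\subset\R^2$, write $\rho=x^2+y^2$ and let $\scl=\partial_x-\rho^{2+2\gamma}\partial_y^2$. Then $\scl=X_0+Y_1^*Y_1$ with
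\[
Y_1=\rho^{1+\gamma}\partial_y,\qquad X_0=\partial_x+4(1+\gamma)y\rho^{1+2\gamma}\partial_y .
\]
Multiply all fields by one cutoff equal to $1$ on $\Omega$. Then \textbf{(A)} holds for every $0\le\bS<2\gamma$, and $\cF$ contains $\partial_x$ and $\rho^N\partial_y$ for an integer $N\ge1+\gamma$. Bracketing the latter $2N$ times with $\partial_x$ gives $(2N)!\,\partial_y$. Hence every $v\in\Bp$ with $\scl v=0$ lies in $H^t_{\loc}(\Omega)$ for all $t<2\gamma+4^{-2N-1}$.
\end{example}

\section{An outline of the proof}\label{sec:outline}

We filter $v$ at frequencies of size $1/h$, divide by $h^s$ and multiply by a cutoff. The functions so obtained are bounded in $L^2$, and it suffices to show that they are $O(h^\epsilon)$ for some $\epsilon>0$. They generate a class $\cM$ which is mapped into itself by $hV$ for every smooth vector field $V$. The proof has two parts:
\begin{itemize}
\item Every $u\in\cM$ satisfies $\scl u=O(1)$. This is the key estimate, and the bracket condition plays no role in it.
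\item For every bracket $V$ there is $\epsilon>0$ such that $hVu=O(h^\epsilon)$ for all $u\in\cM$.
\end{itemize}
Both parts use the standard energy inequality.

\begin{proposition}\label{prop:energy}
There is a constant $C$ such that, for all $u\in C_0^\infty(\R^d)$,
\begin{equation}\label{eq:energy}
\sum_j\|Y_ju\|^2\le(\scl u,u)+C\|u\|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Integration by parts gives $(\scl u,u)=\sum_j\|Y_ju\|^2+((f-\frac12\dv X_0)u,u)$, and $f-\frac12\dv X_0$ is bounded.
\end{proof}

In Kohn's argument, the hard step is to apply \eqref{eq:energy} to a derivative of $u$, since this brings in a commutator with $\scl$. Here the derivative $hVu$ is again in $\cM$, so the key estimate already applies to it.

\section{Convolution at a single scale}\label{sec:conv}

Let $\cK$ be the space of real Schwartz functions $K(z)$ on $\R^d$ whose Fourier transform has compact support in $\R^d\setminus\{0\}$. It is preserved by $\partial_l$, by multiplication by $z_l$, and by $\Delta^{-1}$. Write $K_h(z)=h^{-d}K(z/h)$. On the support of $\hat K(h\,\cdot)$, the quantity $\langle\xi\rangle$ is comparable to $1/h$. Plancherel's theorem thus gives
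\begin{equation}\label{eq:LP}
K_h*g=O(h^s)\qquad\text{for }K\in\cK,\ g\in H^s,\ s\in\R .
\end{equation}
The following lemma moves a rough coefficient across the convolution.

\begin{lemma}\label{lem:taylor}
Let $s\le\bS$, and let $w\in H^s$ be a non-negative measure with compact support. If $K\in\cK$, $m\in\{0,1,2\}$ and $F\in C_0^{\bS+m}$, then
\[
K_h*(Fw)=\sum_{|\alpha|<m}\frac{(-h)^{|\alpha|}}{\alpha!}\,(\partial^\alpha F)\,\big((z^\alpha K)_h*w\big)+O(h^{s+m}).
\]
\end{lemma}

\begin{proof}
By Taylor's formula, for all $x,y\in\R^d$,
\[
\Big|F(y)-\sum_{|\alpha|<\bS+m}\frac{\partial^\alpha F(x)}{\alpha!}(y-x)^\alpha\Big|\le C|x-y|^{\bS+m}.
\]
Insert this expansion in $\int K_h(x-y)F(y)\,w(dy)$. We obtain the sum in the statement, extended over all $|\alpha|<\bS+m$, and a remainder. The terms with $|\alpha|\ge m$ are $O(h^{s+m})$ by \eqref{eq:LP}.

Let $\Phi(z)=(1+|z|^2)^{-d}$. Since $|z|^{\bS+m}|K(z)|\le C\Phi(z)$ and $w\ge0$, the remainder is bounded pointwise by $Ch^{\bS+m}\,\Phi_h*w$. All derivatives of $\Phi$ are integrable, so $\hat\Phi$ decays rapidly. With $\sigma=\min(s,0)$ we therefore have
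\[
|\hat\Phi(h\xi)|\le C\langle h\xi\rangle^{\sigma}\le Ch^\sigma\langle\xi\rangle^{s},
\]
whence $\Phi_h*w=O(h^\sigma)$. As $\bS+\sigma\ge s$, the remainder is $O(h^{s+m})$.
\end{proof}

\begin{remark}
Positivity is used nowhere else. If $s\ge0$, one can bound the remainder with $|w|\in L^2$ in place of $w$. So for $0\le s\le\bS$, Theorem~\ref{thm:main} holds for solutions of either sign.
\end{remark}

\section{Reducing the bracket estimates to the key estimate}\label{sec:brackets}

From here to the end of Section~\ref{sec:key}, we assume \textbf{(A)} and fix $s\le\bS$ and $v\in\Bp$ with $v,\scl v\in H^s_{\loc}(\Omega)$. We also fix an open set $U\Subset\Omega$ and a non-negative $\eta\in C_0^\infty(\Omega)$ equal to $1$ on $U$. Put
\[
w=\eta v,\qquad u_K=h^{-s}K_h*w\quad(K\in\cK).
\]
Each $u_K$ is smooth, and
\begin{equation}\label{eq:uK}
u_K=O(1),\qquad h\,\partial_lu_K=u_{\partial_lK}.
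\end{equation}
Let $\cM$ be the set of finite sums of terms
\[
h^i\chi u_K,\qquad i\in\{0,1,2,\dots\},\quad\chi\in C_0^\infty(U),\quad K\in\cK .
\]
An element of $\cM$ is thus a family of test functions indexed by $h$. Constants may depend on the families involved. By \eqref{eq:uK} and the product rule, for every smooth function $\psi$ and smooth vector field $V$,
\begin{equation}\label{eq:closed}
u\in\cM\implies u=O(1),\quad\psi u\in\cM,\quad hVu\in\cM .
\end{equation}
The key estimate, proved in Section~\ref{sec:key}, reads as follows.

\begin{lemma}\label{lem:key}
If $u\in\cM$, then $\scl u=O(1)$.
\end{lemma}

It yields one bound that is valid for every field of $\cF$.

\begin{lemma}\label{lem:pair}
If $W\in\cF$ and $u,u'\in\cM$, then $|(Wu,u')|\le C\|u'\|^{1/2}$. In particular, $(Wu,u')=O(1)$.
\end{lemma}

\begin{proof}
By \eqref{eq:energy}, \eqref{eq:closed} and Lemma~\ref{lem:key}, we have $Y_ju=O(1)$, and both $\|u'\|$ and $\|Y_ju'\|$ are at most $C\|u'\|^{1/2}$. Hence $|(Zu,u')|\le C\|u'\|^{1/2}$ for every dominated field $Z$. The same bound holds for
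\[
(X_0u,u')=(\scl u-fu,u')-\sum_j(Y_ju,Y_ju').
\]
Since $W=Z$ or $W=X_0-Z$ with $Z$ dominated, the lemma follows.
\end{proof}

Say that a smooth vector field $V$ \emph{gains} $\epsilon\in(0,1]$ if $hVu=O(h^\epsilon)$ for every $u\in\cM$.

\begin{proposition}\label{prop:gain}
Every bracket of length $n$ gains $2\cdot4^{-n}$.
\end{proposition}

\begin{proof}
Let $W\in\cF$ and $u\in\cM$. By Lemma~\ref{lem:pair}, $\|hWu\|^2=h(Wu,hWu)=O(h)$. So $W$ gains $1/2$.

It remains to show that if $V$ gains $\epsilon$, then $[W,V]$ gains $\epsilon/4$. Put $u'=h[W,V]u\in\cM$. Integrating by parts,
\begin{align*}
\|u'\|^2&=(W(hVu),u')-(hV(Wu),u')\\
&=-(Wu',hVu)+(Wu,hVu')-(hVu,(\dv W)u')+h(Wu,(\dv V)u').
\end{align*}
Both $hVu$ and $hVu'$ belong to $\cM$ and are $O(h^\epsilon)$. By Lemma~\ref{lem:pair}, the first two terms are therefore $O(h^{\epsilon/2})$. The third is $O(h^\epsilon)$, and the fourth is $O(h)$ by Lemma~\ref{lem:pair} again. Thus $u'=O(h^{\epsilon/4})$.
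\end{proof}

\begin{remark}
If $W$ is itself dominated, then $Wu=O(1)$ on $\cM$. In that case $W$ gains $1$, and the same display shows that $[W,V]$ gains $\epsilon/2$. Give such fields weight one and the other fields of $\cF$ weight two. A bracket of total weight $N$ then gains $2^{1-N}$. If brackets of weight at most $N$ span, the next section gives any $\delta<2^{1-N}$, which is the range provided by \cite[Theorem 5.2]{HT}.
\end{remark}

\section{Proof of Theorem \ref{thm:main} from the bracket estimates}

Given $\varphi\in C_0^\infty(\Omega)$, choose the set $U$ above to contain $\supp\varphi$, and take $\chi\in C_0^\infty(U)$ equal to $1$ near $\supp\varphi$. By the spanning hypothesis and a partition of unity, each $\varphi\partial_l$ is a finite sum of brackets of length at most $n$, multiplied by functions in $C_0^\infty(U)$. These brackets gain $2\delta$ by Proposition~\ref{prop:gain}. Hence
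\[
\varphi\,u_{\partial_lK}=h\varphi\,\partial_l(\chi u_K)=O(h^{2\delta})\qquad(K\in\cK).
\]
Every $K\in\cK$ can be written as $\partial_l(\partial_l\Delta^{-1}K)$, so $\varphi u_K=O(h^{2\delta})$ for all $K\in\cK$. Since $\varphi v=\varphi w$, Lemma~\ref{lem:taylor} with $m=1$ now gives
\[
K_h*(\varphi v)=h^s\varphi u_K+O(h^{s+1})=O(h^{s+2\delta}).
\]
Choose $K$ with $\hat K=1$ on $\{1\le|\xi|\le2\}$ and let $h=2^{-i}$, $i\ge0$. Then
\[
\int_{2^i\le|\xi|\le2^{i+1}}\langle\xi\rangle^{2(s+\delta)}|\widehat{\varphi v}(\xi)|^2\,d\xi\le C\,2^{-2i\delta}.
\]
Summing over $i$, and noting that $\widehat{\varphi v}$ is bounded, we get $\varphi v\in H^{s+\delta}$. \qed

\section{The commutator estimate}\label{sec:key}

We now prove Lemma~\ref{lem:key}. The first step is to show that, for $K\in\cK$,
\begin{equation}\label{eq:comm}
\scl u_K=h^{-s}K_h*\scl w-2\sum_j(\partial_pY_j^l)\,Y_ju_{\partial_l(z_pK)}+O(1).
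\end{equation}
By \eqref{eq:FP},
\[
K_h*\scl w=-h^{-2}(\partial_k\partial_lK)_h*(a^{kl}w)+h^{-1}(\partial_kK)_h*(b^kw)+K_h*(cw).
\]
Apply Lemma~\ref{lem:taylor} to the three terms, with $m=2,1,0$ respectively, and use \eqref{eq:uK}. This gives
\[
h^{-s}K_h*\scl w=-a^{kl}\partial_k\partial_lu_K+h^{-1}(\partial_pa^{kl})\,u_{z_p\partial_k\partial_lK}+b^k\partial_ku_K+O(1).
\]
On the other hand,
\[
\scl u_K=-a^{kl}\partial_k\partial_lu_K+(b^k-2\partial_la^{kl})\partial_ku_K+fu_K .
\]
Subtract, and use $\partial_k\partial_l(z_pK)=z_p\partial_k\partial_lK+\delta_{kp}\partial_lK+\delta_{lp}\partial_kK$ together with $a^{kl}=a^{lk}$, to obtain
\[
h^{-s}K_h*\scl w-\scl u_K=h^{-1}(\partial_pa^{kl})\,u_{\partial_k\partial_l(z_pK)}+O(1).
\]
The factor $u_{\partial_k\partial_l(z_pK)}$ is symmetric in $k$ and $l$, so $\partial_pa^{kl}$ may be replaced by $2\sum_j(\partial_pY_j^l)Y_j^k$. As $h^{-1}u_{\partial_k\partial_l(z_pK)}=\partial_ku_{\partial_l(z_pK)}$, this proves \eqref{eq:comm}.

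Next we insert a cutoff $\chi\in C_0^\infty(U)$. We have $\scl w=\eta\scl v+R$, where $\eta\scl v\in H^s$ and $R$ is a compactly supported distribution vanishing on $U$. Outside any neighborhood of the origin, each derivative of $K_h$ is uniformly smaller than every power of $h$. Since $R$ has finite order, it follows that $\chi\,(K_h*R)=O(h^N)$ for all $N$. Together with \eqref{eq:LP}, this yields $\chi\,h^{-s}K_h*\scl w=O(1)$. Moreover,
\[
\scl(\chi u_K)=\chi\scl u_K-2\sum_j(Y_j\chi)Y_ju_K+(\scl\chi-f\chi)u_K .
\]
Combining these facts with \eqref{eq:comm}, we see that every $u\in\cM$ satisfies
\begin{equation}\label{eq:system}
\scl u=\sum_iq_i\,Y_{j_i}u_i+O(1),
\end{equation}
where the sum is finite, $u_i\in\cM$, and the $q_i$ are $C^1$ functions independent of $h$ with compact support in $U$. (To put the $u_i$ in $\cM$, multiply them by a cutoff in $C_0^\infty(U)$ equal to $1$ near $\supp q_i$.)

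Finally, let $E=(\sum_j\|Y_ju\|^2)^{1/2}$, which is finite for each $h$. Since $u$ and $u_i$ are $O(1)$,
\[
|(q_iY_{j_i}u_i,u)|=\big|\big(u_i,\ q_iY_{j_i}u+\dv(q_iY_{j_i})\,u\big)\big|\le C(1+E).
\]
So \eqref{eq:energy} and \eqref{eq:system} give $E^2\le C(1+E)$, that is, $E=O(1)$. This holds for every element of $\cM$, and in particular for each $u_i$. Returning to \eqref{eq:system}, we conclude that $\scl u=O(1)$. This proves Lemma~\ref{lem:key}, and with it Theorem~\ref{thm:main}. \qed

\section{Brackets of unbounded length}\label{sec:counter}

\begin{proof}[Proof of Proposition \ref{prop:counter}]
Put $t_0=-1$ and $t_n=1-1/n$ for $n\ge1$. Let $\beta_n\ge0$ be smooth on $\R$ and positive exactly on $(t_{n-1},t_{n+1})$. If the numbers $c_n>0$ decrease fast enough, then
\[
\theta(t)=\sum_{n\ge1}c_n(t-t_n)^{2n}\beta_n(t)
\]
is smooth on $\R$. In $(-1,1)$ it vanishes only at the points $t_n$, and there to order exactly $2n$. Let $Y_1=\partial_x$ and $Y_2=\theta(x)\partial_y$, multiplied by a cutoff equal to $1$ on $\Omega$. The bracket condition holds at each point of $\Omega$, where $\scl=-\partial_x^2-\theta(x)^2\partial_y^2$.

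Suppose that the asserted property fails for some $\delta>0$. Fix $n$ and a compact rectangle $Q\subset\Omega$ containing $\{t_n\}\times[-\frac12,\frac12]$ in its interior. If $u\in H^2(\R^2)$ is supported in $Q$ and $\scl u\in H^2$, then $u$ is bounded. Thus $v=u+\|u\|_\infty$ is non-negative, with $\scl v=\scl u$, and so $u\in H^{2+\delta}$. By the closed graph theorem,
\begin{equation}\label{eq:cg}
\|u\|_{(2+\delta)}\le C\big(\|u\|_{(2)}+\|\scl u\|_{(2)}\big)
\end{equation}
for all smooth $u$ supported in $Q$. Taking real and imaginary parts, we may allow $u$ to be complex.

Choose a non-zero $\phi\in C_0^\infty((-\frac12,\frac12))$. For large $\mu$, let
\[
u(x,y)=e^{i\lambda y}\phi(\mu(x-t_n))\,\phi(y),\qquad\lambda=\mu^{2n+1}.
\]
As $\mu\to\infty$, the functions $t\mapsto\mu^{2n}\theta(t_n+t/\mu)$ stay bounded in $C^\infty([-\frac12,\frac12])$. Hence
\[
\scl u=\mu^2e^{i\lambda y}\psi_\mu(\mu(x-t_n),y),
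\]
where the $\psi_\mu$ are supported in a fixed square and each of their derivatives is bounded uniformly in $\mu$. The right side of \eqref{eq:cg} is therefore at most $C\mu^{3/2}\lambda^2$. The left side is at least $C^{-1}\mu^{-1/2}\lambda^{2+\delta}$, because $\hat u$ is concentrated where $|\xi_2|$ is comparable to $\lambda$. Letting $\mu\to\infty$ gives $(2n+1)\delta\le2$. Since $n$ is arbitrary, this is a contradiction.
\end{proof}

\end{document}
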